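# Exact recovery law for ghost domains in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ghost domain scenario predicts that a glassy system heals much more slowly than it is damaged by a chaotic perturbation. We prove this for a two-dimensional Mattis model evolving by Toom's majority rule. If switching the bonds takes at least a fixed number of updates, perturbations of durations $\tau_1,\dots,\tau_n$ lead to a recovery time of order $(\tau_1\cdots\tau_n)^{5/3}$. The proof controls all correlations left by the perturbations and uses no scaling hypothesis. The memory correlation function has the predicted peak, but its proposed factorization fails beyond the peak. For instantaneous switching the predicted growth law of the order parameter also fails, with exponent $5/4$ in place of $3/4$.

## 1. Introduction

According to the droplet theory, a small change of temperature or bonds reorganizes the equilibrium state of a spin glass at large scales [1, 2]. Spin glasses nevertheless remember their earlier state when the change is undone [3]. Yoshino, Lemaître and Bouchaud explained this by *ghost domains*: the old domains survive as a weak bias, which later coarsening amplifies [4].

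Yoshino [5] combined this picture with the theory of Bray and Kissner [6]. With domain sizes $L$ in units of the overlap length, he made two predictions.

1. *Slow recovery.* The bias decays as $L^{-\bar\lambda}$ during the perturbation and regrows as $L^{\lambda}$, where $\lambda+\bar\lambda=d$. Hence
$$L(\tau_{\rm rec})\sim L(\tau_{\rm p})^{\bar\lambda/\lambda}.\tag{1}$$
The effects of successive perturbations multiply.
2. *Factorized memory.* Let $m(t)$ be the bias regrown on an infinite domain in time $t$, and let $C_0$ be the isothermal autocorrelation. For a state of age $t_{\rm w}$, at zero temperature,
$$C_{\rm mem}(t)\sim m(t)\,C_0(t+t_{\rm w},t_{\rm w}).\tag{2}$$

The scenario has been compared with experiments and simulations [7], and memory has since been observed in much larger simulations [8]. Its derivation remains heuristic. In particular, it treats the perturbed configuration as featureless noise with a bias, although that configuration is the output of a coarsening process. The spherical model solved in [4] has $\bar\lambda=\lambda$, so it cannot show anomalous recovery. For Glauber dynamics on the square lattice, even eventual ordering from an arbitrarily weak independent bias is open [9].

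Here we solve the whole cycle, up to constant factors, in a local Ising dynamics with $\bar\lambda>\lambda$. Bušić, Fatès, Mairesse and Marcovici used percolation to show that Toom's rule [10] amplifies any independent bias [11]. We use the same connection and find $\bar\lambda=5/4$ and $\lambda=3/4$. The first value was conjectured for two-dimensional coarsening by Fisher and Huse [2]. Both are close to the estimates $1.2$ and $0.8$ reported in [5] for the heat-bath Mattis model. The main new step is a convergent expansion for the correlated damage. To our knowledge it gives the first proof of (1) with $\bar\lambda/\lambda>1$.

Section 2 defines the model and section 3 develops the percolation estimates. Section 4 proves the recovery law, section 5 treats the memory function, and section 6 treats instantaneous switching.

## 2. Model

Spins $S_x=\pm1$ occupy the triangular lattice $\mathbb T$ with unit spacing. Every site is a corner of three elementary upward triangles, and every bond belongs to exactly one. In an *update* we fix one of the three corner types and set simultaneously
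$$S_x\to{\rm sgn}(S_x+J_{xy}S_y+J_{xz}S_z),$$
where $\{x,y,z\}$ is the upward triangle having $x$ as its corner of that type. One unit of time consists of three updates, one of each type. This is Toom's rule in a frame without drift. A random mixture of the three types is studied in [12].

A Mattis environment has $J_{xy}=\sigma_x\sigma_y$, with independent fair signs $\sigma_x$. Different environments are independent, so the overlap length is one lattice spacing. The protocol has three stages.

1. *Aging.* Independent fair spins evolve for a time $t_{\rm w}$ in environment $A$. The case $t_{\rm w}=\infty$ means starting from $\sigma^A$.
2. *Perturbation.* The system evolves in $n\ge1$ further environments for integer times $\tau_1,\dots,\tau_n\ge1$. We put $\tau=\max_a\tau_a$.
3. *Healing.* The system evolves in $A$ for a time $t\ge1$.

Switching between environments takes a total of $u\ge0$ updates. In each of these, all bonds have fresh independent fair signs. We put $\eta=2^{-u}$.

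The symbol $\mathbb E$ averages over all randomness. The positive constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $n$. We write $D(z,r)$ for the set of sites with $|y-z|<r$.

## 3. Ghost domains and percolation

### 3.1 The damage field

In the variables $\sigma_xS_x$, evolution in a Mattis environment is ferromagnetic majority voting. Denote its time-$t$ map by $\Phi_t$.

On entering a new environment, $g=\sigma S$ is a field of independent fair signs, independent of the past. A stage of length $\tau_a$ therefore multiplies $S$, site by site, by $g\,\Phi_{\tau_a}g$. A switching update flips each spin with probability $1/4$. These flips are independent, since different spins use different bonds.

The projection on $\sigma^A$ at the start of healing is thus $w\epsilon$. Here $w$ is the projection at the end of aging, and
$$\epsilon_x=\zeta_x\prod_{a=1}^n g^a_x\,(\Phi_{\tau_a}g^a)_x .\tag{3}$$
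The fields $w,\zeta,g^1,\dots,g^n$ are independent, and the $\zeta_x$ are independent signs of mean $\eta$. The remanent bias, the healed order parameter and the memory function are
$$\rho=\mathbb E\,\epsilon_0,\qquad m(t)=\mathbb E\,(\Phi_t\epsilon)_0,\qquad C_{\rm mem}(t)=\mathbb E\big[w_0\,(\Phi_t(w\epsilon))_0\big].$$

### 3.2 Domain growth as a crossing problem

Regard the two signs as colours. A *Y* in an upward lattice triangle $T$ is a connected set of one colour that touches all three sides. The following is Schensted's reduction for the game of Y [13].

**Lemma 1.** *Exactly one colour, denoted $Y_T$, has a Y in $T$. Moreover $(\Phi_tg)_x=Y_{\Delta_t(x)}(g)$, where $\Delta_t(x)$ is the upward triangle of side $3t$ centred at $x$.*

*Proof.* Replace each elementary upward triangle of $T$ by a site carrying its majority colour. This gives a triangle whose side is shorter by one. The bonds of a plus Y lie in plus triangles, and these form a Y of the reduced triangle.

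Conversely, two adjacent plus triangles either share a plus corner or have adjacent plus corners. A plus triangle on a side has a plus corner on that side. So a reduced Y gives an original Y.

Iterate down to one site. Each update is this reduction followed by a translation, and the three translations restore the centre. ∎

Write $\Delta_t=\Delta_t(0)$ and $Y_t=Y_{\Delta_t}$. The function $Y_t$ is odd and increasing, and $\Delta_t\subset D(0,2t)$.

An *arm* is a path of one colour crossing an annulus. We use Harris' inequality and the following results on site percolation on $\mathbb T$. The first three concern fair colours.

* **(P1)** Four alternating arms cross from radius $r$ to radius $R$ with probability $\asymp(r/R)^{5/4}$. The exponent is from [14]. The estimate up to constants follows from [15] and quasi-multiplicativity [16, 17].
* **(P2)** Three alternating arms do so in a half-plane with probability at most $C(r/R)^2$ [17].
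* **(P3)** At the cost of a constant factor, four alternating arms of length $r$ can be continued along prescribed disjoint corridors of width comparable to $r$, and joined to four arms crossing a larger annulus. This is Kesten's separation and gluing of arms [16, 17].
* **(P4)** For independent colours of mean $b>0$, a minus path of diameter at least $r$ occurs in $D(0,3r)$ with probability at most $C\exp(-cb^{4/3}r)$. This is exponential decay beyond the correlation length [16, 17], which is $\asymp b^{-4/3}$ [15].

### 3.3 Screening

Let $\mathcal E(z,r,R)$ be the following event for the colours in $D(z,R)\setminus D(z,r)$. For some upward triangle $T$ of side at least $6R$, and some colouring outside $D(z,R)$, the winner $Y_T$ depends on the colours in $D(z,r)$. When this event fails, the annulus screens its interior from all large triangles at once.

**Lemma 2.** *For $1\le r\le R$, $\;\mathbb P(\mathcal E(z,r,R))\le C(r/R)^{5/4}$.*

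*Proof.* Fix $T$ and a colouring that realize the event. By monotonicity, painting any disc $D=D(z,r')$ with $r'\ge r$ in one colour makes that colour win. Hence $T\setminus D$ contains no Y.

Let $h_1\le h_2\le h_3$ be the distances from $z$ to the lines bounding $T$, and number the sides accordingly. Then $h_3>R$. Let $r_1,r_2$ be $h_1,h_2$ truncated to $[r,R]$. Up to constant factors in the radii, there are three ranges.

*From $r$ to $r_1$ there are four alternating arms.* If all plus crossings were connected within the annulus, a plus Y through $D$ could be rerouted around $D$. So two plus crossings are not connected there, and two minus crossings separate them.

*From $r_1$ to $r_2$ there are three alternating arms in a half-plane.* Take $D$ large enough to meet side 1. Each colour has paths from $D$ to sides 2 and 3. Suppose that, for each colour, these two paths were connected within the half-annulus. The two resulting sets and the exterior of $T$ would each touch $D$, side 2 and side 3. This would embed $K_{3,3}$ in the plane. So two crossings of one colour are separated by a crossing of the other.

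*From $r_2$ to $R$ there is an arm of each colour in a $60^\circ$ wedge,* because both colours must reach side 3. Let $q$ be the probability of one such arm. Three wedges fill a half-plane, so $q^3\le C(r_2/R)^2$ by (P2). By Harris' inequality the two arms have probability at most $q^2\le C(r_2/R)^{4/3}$.

Now classify all $T$ by the order of their sides and by the dyadic sizes of $r_1,r_2$. Within one class, the half-planes all lie in a single half-plane whose boundary is within $O(r_1)$ of $z$. The wedges all lie in a single wedge whose apex is within $O(r_2)$ of $z$. The three ranges are independent, so summing over dyadic $r_1\le r_2$ gives
$$\mathbb P(\mathcal E)\le C\sum\Big(\frac r{r_1}\Big)^{5/4}\Big(\frac{r_1}{r_2}\Big)^{2}\Big(\frac{r_2}R\Big)^{4/3}
=C\Big(\frac rR\Big)^{5/4}\sum\Big(\frac{r_1}{r_2}\Big)^{3/4}\Big(\frac{r_2}R\Big)^{1/12}.$$
The last sum is bounded. ∎

For a finite set $V$ write $g_V=\prod_{x\in V}g_x$ and $\hat F(V)=\mathbb E[F(g)g_V]$, with $g$ fair. Every function of finitely many signs equals $\sum_V\hat F(V)g_V$.

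Order $V=\{x_1,\dots,x_N\}$ as follows. Choose $x_1$ freely and put $d_1=\infty$. Then let $x_i$ be a point farthest from its predecessors, and let $d_i$ be that distance. This ordering has three properties:

* $d_2\ge d_3\ge\dots\ge1$;
* the first $i$ points are mutually at least $d_i$ apart;
* for every $r$, each point of $V$ lies within $r$ of some $x_l$ with $d_l>r$.

The next bound adapts the annulus structures of Garban, Pete and Schramm [18]. Its uniformity in $F$ is essential below.

**Lemma 3.** *Let $|F|\le1$ be any function of the winners of finitely many upward triangles of side at least $3\ell$. Then, for nonempty $V$,*
$$|\hat F(V)|\le\prod_{i=1}^N C\min(d_i,\ell)^{-5/4}.\tag{4}$$

*Proof.* For each $i$ and each $j\ge0$ with $2^j\le\min(d_i,\ell)/16$, consider the shell $2^j\le|y-x_i|<2^{j+1}$. Call it *blocked* if some $y\in V$ satisfies $2^{j-1}\le|y-x_i|\le2^{j+2}$.

For a blocked shell, choose $x_l$ within $2^{j-2}$ of $y$ with $d_l>2^{j-2}$. Then $0<|x_l-x_i|\le17\cdot2^{j-2}<d_i$. Hence $l>i$ and $d_l\le17\cdot2^{j-2}$. Given $l$, this leaves at most five values of $j$. Given $l$ and $j$, it leaves at most one $i$, because eligible centres are at least $16\cdot2^j$ apart. So at most $5N$ shells are blocked.

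Unblocked shells avoid $V$, and they are pairwise disjoint. Indeed, suppose shell $(i,j)$ meets shell $(i',j')$ with $i'\ne i$ and $j'\le j$. Since $|x_i-x_{i'}|\ge16\cdot2^{j'}$, the second shell lies within $|x_i-x_{i'}|/8$ of $x_{i'}$. Then $x_{i'}$ blocks the first shell.

Merge consecutive unblocked shells with the same centre. This gives at most $6N$ disjoint annuli, with outer radii at most $\ell/8$. The product of their ratios of inner to outer radius is at most $2^{5N}\prod_i16/\min(d_i,\ell)$.

Condition on the colours in these annuli. If $\mathcal E$ fails for an annulus centred at $x_i$, then $F$ does not depend on $g_{x_i}$, and $Fg_V$ has conditional mean zero. So $|\hat F(V)|$ is at most the probability that all the events $\mathcal E$ occur. They are independent, and Lemma 2 bounds this probability by the right side of (4). ∎

### 3.4 Coarsening in a fixed environment

The values of $\Phi_tg$ are independent at distances above $4t$. Together with the next lemma, this shows that the domain size is $L(t)\asymp t$. A site is *pivotal* if changing its colour changes the winner.

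**Lemma 4.** *For $1\le r\le t/100$, the field $\Phi_tg$ is constant on $\Delta_r$ outside an event $\mathcal W$ of probability at most $C(r/t)^{1/4}$. This event depends only on sites outside $D(0,t/4)$.*

*Proof.* Suppose that neighbours $x,x'\in\Delta_r$ have different values. Both $\Delta_t(x)$ and $\Delta_t(x')$ arise from one triangle $T$ by deleting a boundary row. One of them has a different winner from $T$. Recolouring a single site of its deleted row extends its Y to a Y of $T$, so that site is pivotal for $T$.

The site lies within $3r$ of $\partial\Delta_t$. Cover this strip by $O(t/r)$ discs $D(z,6r)$ centred on $\partial\Delta_t$. Let $\mathcal W$ be the union of the events $\mathcal E(z,6r,t/4)$, and apply Lemma 2. ∎

**Lemma 5.**

*(a) For all $x$, $0\le\hat Y_t(\{x\})\le Ct^{-5/4}$. For $|x|\le t/2$, $\hat Y_t(\{x\})\ge ct^{-5/4}$.*

*(b) For $t\ge2r$, $\;C_0(t,r):=\mathbb E[Y_rY_t]\asymp(r/t)^{5/4}$.*

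*Proof.* (a) The coefficient is the probability that $x$ is pivotal, and (4) gives the upper bound. For the lower bound use (P1) and (P3) to send four arms from $x$, in cyclic order, as follows:

* plus to side 1;
* minus to both sides 1 and 2;
* plus to both sides 2 and 3;
* minus to side 3.

The colour of $x$ then decides the winner. For bounded $t$, use instead three straight plus paths leaving $x$ at $120^\circ$ in a minus background.

(b) Condition on the sites outside $D(0,2r)$. The conditional mean of $Y_rY_t$ vanishes unless $\mathcal E(0,2r,t/2)$ occurs. This gives the upper bound, which is trivial for $t<4r$.

For bounded $r$, Harris' inequality conditional on $g_0$ gives $\mathbb E[Y_rY_t]\ge\hat Y_r(\{0\})\hat Y_t(\{0\})$, which suffices. For large $r$ put
$$\phi(q)=\sum_V|V|q^{|V|-1}\hat Y_r(V)\hat Y_t(V)=\sum_x\mathbb E[\partial_xY_r(g)\,\partial_xY_t(g')].$$
Here $g'$ is a copy of $g$ with single-site correlation $q$. The discrete derivative $\partial_xY$ is the indicator that $x$ is pivotal. Thus $\phi\ge0$ and $\int_0^1\phi=\mathbb E[Y_rY_t]$.

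By (P3), the arm pattern in (a) can be realized in $\Delta_r$ and then continued to the same pattern in $\Delta_t$. Each $|x|\le r/2$ is therefore pivotal for both with probability at least $ct^{-5/4}$. Hence $\phi(1)\ge cr^{3/4}(r/t)^{5/4}$.

By the Cauchy–Schwarz inequality,
$$|\phi'(q)|\le\sum_{x\ne y\in\Delta_r}\|\partial_x\partial_yY_r\|_2\;\big\|\mathbb E[\partial_x\partial_yY_t\mid g\text{ on }D(0,3r)]\big\|_2 .$$
Take the annuli of Lemma 3 for $V=\{x,y\}$ and $\ell=r$. They lie in $D(0,3r)$. Both mixed derivatives vanish unless all their events $\mathcal E$ occur, which has probability at most $Cr^{-5/4}|x-y|^{-5/4}$. If $t\ge6r$, the second derivative also requires $\mathcal E(0,3r,t/2)$. Therefore
$$|\phi'|\le C(r/t)^{5/4}\,r^{-5/4}\sum_{x\ne y\in\Delta_r}|x-y|^{-5/4}\le Cr^{3/2}(r/t)^{5/4}.$$
So $\phi\ge cr^{3/4}(r/t)^{5/4}$ on an interval of length $cr^{-3/4}$. Integrating gives the lower bound. ∎

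## 4. Healing of a globally ordered state

We first take $t_{\rm w}=\infty$ and define $\tau_{\rm rec}$ as the first time at which $m(t)\ge1/2$. By (3) and Lemma 5(a), the remanent bias is
$$\rho=\eta\prod_a\hat Y_{\tau_a}(\{0\})\asymp\eta\prod_a\tau_a^{-5/4}.\tag{5}$$

**Theorem 1.** *There is $u_0=u_0(n)$ such that, for $u\ge u_0$ and all $\tau_1,\dots,\tau_n,t$,*
$$m(t)\asymp\min(1,\rho\,t^{3/4}),\qquad 1-m(t)\le C\exp(-c\rho^{4/3}t).\tag{6}$$
*Consequently*
$$\tau_{\rm rec}\asymp\eta^{-4/3}(\tau_1\cdots\tau_n)^{5/3}.\tag{7}$$

The threshold $u_0$ does not grow with the durations. At a fixed switching time, (7) is the law (1) and its multi-step extension, with $\bar\lambda/\lambda=5/3$. The proof takes four steps.

**Moments of the damage.** By (3),
$$\mathbb E\,\epsilon_V=\eta^{|V|}\prod_a\mathbb E\Big[g_V\prod_{x\in V}Y_{\Delta_{\tau_a}(x)}(g)\Big].$$
Each expectation on the right is a Fourier coefficient covered by Lemma 3, even though the function depends on $V$. Using (5), we obtain
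$$|\mathbb E\,\epsilon_V|+\rho^{|V|}\le\prod_iC\kappa(d_i),\qquad
\kappa(d)=\begin{cases}\eta\,d^{-5/4},&d\le4\tau,\\ \rho,&d>4\tau.\end{cases}\tag{8}$$
In the first case we kept only the factor from the longest stage.

Call a step $i\ge2$ *short* if $d_i\le4\tau$ and *long* otherwise. If $V$ has no short step, its damage variables are independent and $\mathbb E\,\epsilon_V=\rho^{|V|}$ exactly.

**Summation over trees.** Put $X=\rho t^{3/4}$. Let $|F|\le1$ be a function of the winners of $\Delta_t(y)$, $|y|\le t$. Only sets $V\subset D(0,3t)$ have $\hat F(V)\ne0$.

Fix a site $x$. Let $\Sigma_{jk}(x)$ be the sum of $|\hat F(V)|(|\mathbb E\,\epsilon_V|+\rho^{|V|})$ over sets $V\ni x$ which, ordered from $x_1=x$, have $j$ long and $k$ short steps. We claim that
$$\Sigma_{jk}(x)\le C\rho\,t^{-5/4}\,\frac{(CX)^j}{(j!)^{1/4}}\,(C\eta)^k.\tag{9}$$

By (4) and (8), the root contributes $C\rho t^{-5/4}$. A short step contributes $C\eta d_i^{-5/2}$, and a long step contributes $C\rho d_i^{-5/4}$.

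The first $i$ points are $d_i$-separated in $D(0,3t)$, so $d_i\le12t/\sqrt i$. Hence
$$d_i^{-5/4}\le Ct^{1/2}i^{-1/4}d_i^{-7/4}.$$
The long steps are $i=2,\dots,j+1$, and this inequality extracts the factor $(j!)^{-1/4}$.

Join each point to a nearest predecessor. This makes $V$ a tree with edge lengths $d_i$. Summed over the displacement along an edge, the remaining weights are
$$\sum_{y\ne0}C\eta|y|^{-5/2}\le C\eta,\qquad\sum_{0<|y|\le6t}C\rho\,t^{1/2}|y|^{-7/4}\le CX.$$
With $N=j+k+1$, there are $N^{N-2}$ labelled trees and at most $2^N$ ways to mark the long edges. Each set is counted at least $(N-1)!$ times. Since $N^{N-2}/(N-1)!\le e^N$, the claim follows.

The first of these two sums converges because $2\bar\lambda>d$. The strict Fisher–Huse inequality is thus what keeps short-range correlations in the damage under control.

**Comparison with an independent bias.** Let $\mathbb E_b$ refer to independent signs of mean $b$. In the expansion
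$$\mathbb EF(\epsilon)-\mathbb E_\rho F=\sum_V\hat F(V)\big(\mathbb E\,\epsilon_V-\rho^{|V|}\big),$$
all terms without a short step vanish. Take $\eta$ so small that $C\eta\le1/2$ in (9). Summing over $k\ge1$, $j\ge0$ and $x\in D(0,3t)$ gives
$$|\mathbb EF(\epsilon)-\mathbb E_\rho F|\le C\eta X\Psi(X),\qquad\Psi(X)=\sum_{j\ge0}\frac{(CX)^j}{(j!)^{1/4}}<\infty.\tag{10}$$
This justifies the replacement of the damage by biased noise. The error is $O(\eta)$ up to any fixed multiple of the time $\rho^{-4/3}$.

Next repeat the tree sum with $b^{|V|}$ as the only moment and every step treated as long. For $bt^{3/4}\le1$ this gives
$$\mathbb E_bY_t=b\sum_x\hat Y_t(\{x\})+O(b^2t^{3/2}).$$
The sum over $x$ is $\asymp t^{3/4}$ by Lemma 5(a). Since $\mathbb E_bY_t$ increases with $b$, we have $\mathbb E_bY_t\asymp\min(1,bt^{3/4})$ for all $b$. By (10), for any fixed $X_1$ and sufficiently small $\eta$,
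$$m(t)\asymp\min(1,X)\qquad\text{for }X\le X_1.\tag{11}$$

**Completion of healing.** Let $t_1=\lceil K\rho^{-4/3}\rceil$ with $K\ge1$. For small $\eta$, (5) gives $t_1\ge\tau$. Call $z\in t_1\mathbb T$ *bad* if $(\Phi_{t_1}\epsilon)_y=-1$ for some $|y-z|\le t_1$.

For independent signs of mean $\rho$, badness requires a minus path of diameter at least $t_1$ in $D(z,3t_1)$. By (P4) this has probability at most $Ce^{-cK}$. The indicator of badness is a translate of a function allowed in (10). Given $\delta>0$, we can therefore choose first $K$ and then $u_0$ so that $\mathbb P(z\text{ is bad})\le\delta$ for the actual damage. Badness at sites mutually more than $10t_1$ apart is independent.

Suppose $t>t_1$ and $(\Phi_t\epsilon)_0=-1$. By Lemma 1, the field $\Phi_{t_1}\epsilon$ has a minus Y in $\Delta_{t-t_1}$. It therefore has a minus path of diameter at least $t-t_1$. The nearest points of $t_1\mathbb T$ along this path contain a chain of $M\ge t/(3t_1)-1$ distinct bad sites, with steps at most $3t_1$.

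There are at most $C(t/t_1)^2C^M$ such chains, and each contains $cM$ sites whose badness is independent. For a sufficiently small absolute constant $\delta$, the union bound gives
$$1-m(t)\le Ce^{-ct/t_1}.$$
This is trivial for $t\le t_1$, so the second part of (6) holds for all $t$.

Finally choose $X_1$ so that this bound gives $m\ge1/2$ for $X\ge X_1$, and increase $u_0$ so that (11) holds. This proves (6), and (7) follows from (5). ∎

## 5. Memory of a state of finite age

We now let $t_{\rm w}$ be finite, so that the ghost domains have size of order $t_{\rm w}$.

**Theorem 2.** *There is $X_0>0$ such that, for $u\ge u_0$ (increased if necessary), all $t_{\rm w}\ge1$ and $\rho t^{3/4}\le X_0$,*
$$C_{\rm mem}(t)\asymp\begin{cases}\rho\,t^{3/4},&t\le t_{\rm w},\\ \rho\,t_{\rm w}^2\,t^{-5/4},&t\ge t_{\rm w}.\end{cases}\tag{12}$$
*In the second case,*
$$\frac{C_{\rm mem}(t)}{m(t)\,C_0(t+t_{\rm w},t_{\rm w})}\asymp\Big(\frac{t_{\rm w}}t\Big)^{3/4}.\tag{13}$$
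*For all $t$ one also has $|C_{\rm mem}(t)-m(t)|\le C(t/t_{\rm w})^{1/4}$.*

*Proof.* Since $w$ and $\epsilon$ are independent,
$$C_{\rm mem}(t)=\sum_V\hat Y_t(V)\;\mathbb E\,\epsilon_V\;\mathbb E[w_0w_V].$$
The last factor vanishes unless $V$ contains a site $x$ with $|x|\le4t_{\rm w}$. Put $h=\min(t,t_{\rm w})$. There are $O(h^2)$ such sites in $\Delta_t$. Root (9) at these sites and sum over $j+k\ge1$. For $X\le1$ this gives
$$C_{\rm mem}(t)=\rho\sum_x\hat Y_t(\{x\})\,\mathbb E[w_0w_x]+O\big((X+\eta)\,\rho\,t^{-5/4}h^2\big).$$

The correlation $\mathbb E[w_0w_x]$ is nonnegative by Harris' inequality and vanishes for $|x|>4t_{\rm w}$. By Lemma 4 it is at least $1/2$ for $|x|\le ct_{\rm w}$. By Lemma 5(a), the main term is therefore $\asymp\rho t^{-5/4}h^2$. It dominates when $X$ and $\eta$ are small, which proves (12). Dividing by the estimates of Theorem 1 and Lemma 5(b) gives (13).

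If $w$ is constant on $\Delta_t$, then $w_0Y_t(w\epsilon)=Y_t(\epsilon)$. Lemma 4 now gives the last statement. ∎

**Old states.** If $t_{\rm w}\gg\tau_{\rm rec}$, then $C_{\rm mem}$ is close to one throughout $\tau_{\rm rec}\ll t\ll t_{\rm w}$. The aged state is retrieved almost completely.

**Young states.** If $t_{\rm w}\ll\tau_{\rm rec}$, equation (12) has a peak at $t\asymp t_{\rm w}$, of height $\asymp\rho t_{\rm w}^{3/4}$. This holds however long the perturbation lasts, as anticipated in [5].

Beyond the peak, (2) predicts a decay as $t^{-1/2}$, whereas the actual decay is $t^{-5/4}$. The reason is visible in the proof. The factor $m(t)$ collects bias from an area of order $t^2$, but only an area of order $t_{\rm w}^2$ carries the sign of $w_0$.

## 6. Instantaneous switching

Some condition on the switching time is necessary in Theorem 1.

**Theorem 3.** *Let $n=1$ and $u=0$. There is $\delta>0$ such that, for $1\le t\le\delta\tau$,*
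$$m(t)\asymp(t/\tau)^{5/4}\asymp\rho\,t^{5/4}.$$

*Proof.* Put $s=\Phi_\tau g$, so that $m(t)=\mathbb E\,Y_t(gs)$. Let
$$Z=Y_t(gs)-s_0Y_t(g).$$
Condition on $g$ outside $D(0,2t)$. If $\mathcal E=\mathcal E(0,2t,\tau/4)$ fails, then $s$ does not depend on the remaining signs. Both terms of $Z$ are then odd in those signs and have conditional mean zero. Thus $\mathbb EZ=\mathbb E[Z\mathbf 1_{\mathcal E}]$.

Also $Z=0$ whenever $s$ is constant on $\Delta_t$. By Lemma 4 this holds outside an event $\mathcal W$ that is independent of $\mathcal E$. Therefore
$$|\mathbb EZ|\le2\,\mathbb P(\mathcal E)\,\mathbb P(\mathcal W)\le C(t/\tau)^{3/2}.$$
By Lemma 5(b), $\mathbb E[s_0Y_t(g)]=\mathbb E[Y_\tau Y_t]\asymp(t/\tau)^{5/4}$. This term dominates for small $\delta$. ∎

At a time proportional to $\tau$ the order parameter is already of order one, whereas (6) would give order $\tau^{-1/2}$. Inside a domain of the perturbing environment, the damage equals $\pm g$. Healing then repeats the coarsening that selected the sign of that domain, and the two signs cancel. Theorem 1 shows that a fixed number of switching updates removes this effect at all scales.

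## 7. Conclusion

In a local two-dimensional model we have proved the anomalous recovery law of the ghost domain scenario, with exponent $5/3$, together with the multiplicative effect of successive perturbations and the memory peak. We have also shown that two parts of the scenario are not generally valid. The memory function does not factorize beyond its peak, and the remanent damage need not act as an independent bias when the switch is instantaneous.

These results concern a Mattis model with zero-temperature majority dynamics. They do not establish the scenario for the Edwards–Anderson model or for heat-bath dynamics. Within the model, we have not computed $u_0$ or treated $0<u<u_0$, and (12) covers times only up to a fixed fraction of $\tau_{\rm rec}$.
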